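\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{theoA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[The Liouville theorem for M\"obius invariant equations]{A Short Proof of the Liouville Theorem for M\"obius Invariant Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville theorem of Li, Lu and Lu for M\"obius invariant elliptic equations in the plane. It uses only calculus and Hopf's maximum principle. In particular, it needs neither viscosity solutions nor any result on isolated singularities.
\end{abstract}

\maketitle

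\section{Introduction}

The model for the results discussed here is the equation
\begin{equation}\label{yamabe}
-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}\quad\text{on }\R^n,\ n\geq 3.
\end{equation}
Caffarelli, Gidas and Spruck \cite{CGS} showed that, up to translation and rescaling, $(1+|x|^2)^{-\frac{n-2}{2}}$ is its only positive $C^2$ solution. The earlier theorems of Obata \cite{Obata} and of Gidas, Ni and Nirenberg \cite{GNN} required a condition at infinity. Li and Li \cite{LL1,LL2} extended the classification to conformally invariant fully nonlinear equations.

In the plane, the role of \eqref{yamabe} is played by $-\Delta u=e^u$, and here a condition at infinity cannot be dropped. Chen and Li \cite{CL} classified the solutions with $\int_{\R^2}e^u<\infty$, but there are others, such as $\ln(2/\cosh^2x_1)$.

\medskip

Li, Lu and Lu \cite{LLL1} found that the M\"obius invariant second order operators on $\R^2$ are the symmetric functions of the eigenvalues $\lambda(A^u)$ of
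\[
A^u=e^{-u}\Big(-\nabla^2u+\frac12\,du\otimes du-\frac14|\nabla u|^2I\Big).
\]
For $1\leq p\leq 2$, let
\[
\Gamma_p=\{\lambda\in\R^2:\ \lambda_1+(2-p)\lambda_2>0,\ \ \lambda_2+(2-p)\lambda_1>0\}.
\]
This is an open convex symmetric cone. The equation $-\Delta u=e^u$ reads $\tr A^u=1$ and goes with the half-plane $\Gamma_1$. For all the smaller cones, the classification holds with no condition at infinity.

\begin{theo}[{\cite[Theorem 1.5]{LLL1}}]\label{main}
Fix $1<p\leq2$ and write $\Gamma=\Gamma_p$. Suppose that $f\in C^1(\Gamma)$ is symmetric, that $\partial_{\lambda_1}f$ and $\partial_{\lambda_2}f$ are positive in $\Gamma$, and that $u\in C^2(\R^2)$ satisfies
\begin{equation}\label{eq}
f(\lambda(A^u))=1,\quad \lambda(A^u)\in\Gamma\quad\text{on }\R^2.
\end{equation}
Then there are $x_0\in\R^2$ and $a,b>0$ such that
\begin{equation}\label{bubble}
u(x)\equiv2\ln\frac{8a}{8|x-x_0|^2+b}.
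\end{equation}
Moreover $A^u\equiv cI$ with $c=b/(2a^2)$, so that $(c,c)\in\Gamma$ and $f(c,c)=1$.
\end{theo}

\begin{rema}
The arXiv version of \cite{LLL1} prints $2a^{-2}b$ for $c$. Substituting \eqref{bubble} into $A^u$ gives the value above.
\end{rema}

\begin{rema}
Our proof also covers the locally Lipschitz functions $f$ allowed in \cite[Remark 1.6]{LLL1}; see Remark \ref{lip}.
\end{rema}

Theorem \ref{main} is used in \cite{LLL2} to study the $\sigma_2$-Nirenberg problem on $\mathbb S^2$. Its proof in \cite{LLL1} has three parts. A lower bound for $u$ near infinity is obtained from viscosity supersolutions, by regularization and almost everywhere differentiation. The method of moving spheres is then run in two cases, and a contact at infinity is handled by a theorem of Caffarelli, Li and Nirenberg \cite{CLN} on singular solutions. Finally, two calculus lemmas from \cite{LZ,LZhu} identify $u$.

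As noted in \cite{LLL1}, one may follow Li and Li \cite{LL1,LL2} instead of quoting \cite{CLN}. That route rests on a lemma about superharmonic functions in a punctured ball. Chu, Li and Li \cite{CLL} later treated more general cones in all dimensions $n\geq2$, again through an analysis of isolated singularities.

\medskip

The proof given here does without the regularization, the results on singularities and those two calculus lemmas. In terms of $w=e^{-u/2}$, the goal is to show that $w$ is a paraboloid $\alpha|x-x_0|^2+\beta$. There are three steps.
\begin{enumerate}
\item One explicit barrier shows that $r^{-2}\max_{\partial B_r(x)}w$ is nonincreasing in $r$, for every center $x$. Its limit $\alpha$ is independent of $x$.
\item One minimization compares the values of $w$ at two points of a ray. As a result, each $x$ yields a paraboloid with leading coefficient $\alpha$ and center $x-\nabla w(x)/(2\alpha)$ that lies above $w$.
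\item These centers are collinear, since otherwise (1) would fail at a point between them. So $w$ is quadratic in one variable, and the equation makes it quadratic in the other.
\end{enumerate}

The closest earlier arguments are those of \cite{LLL1} and \cite{LL1}. For large $r$, the monotonicity in (1) is \cite[Proposition 2.3]{LLL1}; we prove it by the standard device of comparison with a radial function. Step (2) is the method of moving spheres \cite{LZhu,LZ}, written as a single extremal problem in the usual cylindrical coordinates. Two ideas in it are due to Li and Li \cite{LL1,LL2}: the spheres stop at the radius $\sqrt{w(x)/\alpha}$, and $\nabla w(x)$ can be read off from the reflected function at infinity. What appears to be new is step (3). Once the monotonicity is known about every center, it does the work for which the earlier proofs need a result on isolated singularities.

\medskip

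Section \ref{asym} contains step (1), and Section \ref{liou} contains steps (2) and (3). The routine linearization of the equation is carried out in Appendix \ref{app}.

\section{Asymptotic behavior}\label{asym}

From here on, $p$, $\Gamma$, $f$ and $u$ are as in Theorem \ref{main}, and $w=e^{-u/2}>0$. Then
\begin{equation}\label{Aw}
A^u=2w\nabla^2w-|\nabla w|^2I.
\end{equation}
Given a center $x\in\R^2$, write $r=e^t$ and $\omega=(\cos\theta,\sin\theta)$, and set
\begin{equation}\label{phi}
\phi(t,\theta)=\frac{w(x+r\omega)}{r},\qquad (t,\theta)\in\R^2.
\end{equation}
In the orthonormal polar frame,
\[
\nabla w=(\phi+\phi_t,\ \phi_\theta),\qquad
r\nabla^2w=\begin{pmatrix}\phi_{tt}+\phi_t&\phi_{t\theta}\\ \phi_{t\theta}&\phi_{\theta\theta}+\phi_t+\phi\end{pmatrix}.
\]
By \eqref{Aw}, the matrix of $A^u$ in this frame is
\begin{equation}\label{B}
B[\phi]:=2\phi\nabla^2\phi-|\nabla\phi|^2I+\phi^2J,\qquad J=\diag(-1,1),
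\end{equation}
where the derivatives of $\phi$ are taken in $(t,\theta)$. Hence
\begin{equation}\label{cyl}
f(\lambda(B[\phi]))=1,\quad\lambda(B[\phi])\in\Gamma.
\end{equation}

The assumption $p>1$ enters only through the next proposition.

\begin{prop}\label{mono}
For every $x\in\R^2$, the function $m_x(r)=r^{-2}\max_{\partial B_r(x)}w$ is nonincreasing on $(0,\infty)$. Consequently
\[
\alpha:=\limsup_{|y|\to\infty}\frac{w(y)}{|y|^2}
\]
is finite, and
\begin{equation}\label{lower}
\max_{\partial B_r(x)}w\geq\alpha r^2\quad\text{for all }x\in\R^2,\ r>0.
\end{equation}
\end{prop}

\begin{proof}
The diagonal $(B_{11},B_{22})$ of $B[\phi]$ is a convex combination of $(\lambda_1,\lambda_2)$ and $(\lambda_2,\lambda_1)$, where $\lambda=\lambda(B[\phi])$. So it lies in $\Gamma$, and
\begin{equation}\label{cone}
B_{22}+(2-p)B_{11}>0.
\end{equation}

Fix $t_0<T$. Let $N=2/(p-1)$ and
\[
\psi(t)=Ce^t(T-t)^{-N},
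\]
where $C>0$ is the least constant for which $\phi\leq\psi$ on $[t_0,T)\times\R$. Since $\phi$ is periodic in $\theta$ and $\psi\to\infty$ as $t\to T$, equality holds at some point. With $q=N/(T-t)>0$ we have $\psi'=(1+q)\psi$ and $q'=\frac{p-1}2q^2$, whence
\[
B[\psi]=\psi^2\diag\big(2q+pq^2,\ -2q-q^2\big).
\]
If the point of equality had $t>t_0$, then $\nabla\phi=\nabla\psi$ and $\nabla^2\phi\leq\nabla^2\psi$ there. This would give $B[\phi]\leq B[\psi]$, and so
\[
B_{22}+(2-p)B_{11}\leq-\psi^2\big(2(p-1)q+(p-1)^2q^2\big)<0,
\]
contrary to \eqref{cone}.

Thus equality holds at $t=t_0$, which means that $C=(T-t_0)^Nm_x(e^{t_0})$. The inequality $\phi\leq\psi$ now reads
\[
m_x(e^t)\leq\Big(\frac{T-t_0}{T-t}\Big)^Nm_x(e^{t_0}),\qquad t_0\leq t<T.
\]
Letting $T\to\infty$ proves the monotonicity. The limit of $m_x(r)$ as $r\to\infty$ is $\limsup_{|y|\to\infty}w(y)/|y-x|^2=\alpha$, and the other assertions follow.
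\end{proof}

\section{Liouville Theorem}\label{liou}

The only result we quote is Hopf's strong maximum principle with its boundary point lemma, in the following form.

\begin{theoA}[{\cite[Lemma 3.4 and Theorem 3.5]{GT}}]
Let $H=\{(t,\theta)\in\R^2:t>\tau\}$ and $L=a^{ij}\partial_{ij}+b^i\partial_i+c$. Assume that on each bounded subset of $H$ the coefficients are bounded and $(a^{ij})$ is uniformly positive definite. Let $D\in C^2(\overline H)$ satisfy $LD=0$ and $D\geq0$ in $H$, $D=0$ on $\partial H$, and $D\not\equiv0$. Then $D>0$ in $H$ and $D_t>0$ on $\partial H$.
\end{theoA}

No sign condition on $c$ is needed, because $D\geq0$ gives $(L-c^+)D\leq0$.

\begin{lemm}\label{ray}
Let $x\in\R^2$, $|\omega|=1$ and $0<s<r$. If $\alpha sr\leq w(x)$, then
\begin{equation}\label{two}
\frac{w(x+r\omega)}{r}\leq\frac{w(x+s\omega)}{s}.
\end{equation}
\end{lemm}

\begin{proof}
We may take $x=0$. Call a triple $(s,r,\omega)$ with $0<s<r$ \emph{bad} if \eqref{two} fails, that is, if
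\begin{equation}\label{bad}
w(s\omega)<sr\,\frac{w(r\omega)}{r^2}.
\end{equation}
Assume that bad triples exist, and let $\kappa\geq0$ be the infimum of $sr$ over them. As \eqref{bad} is an open condition, every bad triple has $sr>\kappa$. It therefore suffices to prove $\alpha\kappa\geq w(0)$. Suppose instead that
\begin{equation}\label{contra}
\alpha\kappa<w(0).
\end{equation}

Choose bad triples $(s_j,r_j,\omega_j)\to(s,r,\omega)$ with $s_jr_j\to\kappa$, where $0\leq s\leq r\leq\infty$. If $r=\infty$, then $s=0$, and \eqref{bad} gives $w(0)\leq\kappa\alpha$ in the limit, against \eqref{contra}. Nor can $r$ be $0$, since $w(\rho\omega)/\rho$ is decreasing in $\rho$ on an interval $(0,\rho_0)$ independent of $\omega$. So $0<r<\infty$, and \eqref{bad} gives
\begin{equation}\label{limit}
w(s\omega)\leq\frac sr\,w(r\omega).
\end{equation}
In particular $s>0$ and $\kappa=sr>0$.

Let $\phi$ be as in \eqref{phi}, and put
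\[
\tau=\tfrac12\ln\kappa,\qquad\tilde\phi(t,\theta)=\phi(2\tau-t,\theta),\qquad D=\tilde\phi-\phi.
\]
By \eqref{B}, $B[\tilde\phi](t,\theta)=J\,B[\phi](2\tau-t,\theta)\,J$, so $\tilde\phi$ also solves \eqref{cyl}. By Lemma \ref{lin}, $D$ solves a linear equation of the kind in Theorem A. Clearly $D=0$ for $t=\tau$. We have $D\geq0$ for $t>\tau$, because no bad triple has product $\kappa$. Finally $D\not\equiv0$, because by \eqref{contra}
\[
\liminf_{t\to\infty}e^{-t}D(t,\theta)\geq\frac{w(0)}\kappa-\alpha>0.
\]
Theorem A yields
\[
D>0\ \text{ for }t>\tau,\qquad \phi_t=-\tfrac12D_t<0\ \text{ for }t=\tau.
\]

Write $\omega=(\cos\theta,\sin\theta)$ for the limit direction. If $s<r$, then $\ln r>\tau$ and \eqref{limit} says that $D(\ln r,\theta)\leq0$. If $s=r$, the mean value theorem applied to the bad triples gives points tending to $(\tau,\theta)$ at which $\phi_t>0$, so $\phi_t(\tau,\theta)\geq0$. Either case is a contradiction.
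\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\alpha>0$. If $\alpha=0$, we may apply \eqref{two} with $x=y-s\omega$ and $r=s+d$, for any $y$, $\omega$ and $s,d>0$. Letting $s\to\infty$ gives $w(y+d\omega)\leq w(y)$. Then $w$ is constant and $\lambda(A^u)=0\notin\Gamma$, which is impossible.

Now fix $x$. For large $r$, take $s=w(x)/(\alpha r)$ in \eqref{two}. By Taylor's formula, uniformly in $\omega$,
\[
w(x+r\omega)\leq\frac rs\Big(w(x)+s\,\omega\cdot\nabla w(x)+O(s^2)\Big)=\alpha r^2+r\,\omega\cdot\nabla w(x)+O(1).
\]
Completing the square, we find a constant $C(x)$ such that
\begin{equation}\label{upper}
w(y)\leq\alpha|y-Z(x)|^2+C(x)\ \text{ for all }y\in\R^2,\qquad Z(x):=x-\frac{\nabla w(x)}{2\alpha}.
\end{equation}

We claim that the image of $Z$ lies in a line. Otherwise it contains the vertices $z_1,z_2,z_3$ of a nondegenerate triangle. Let $z$ be an interior point of the triangle. There is $\delta>0$ such that $\max_i\,\omega\cdot(z_i-z)\geq\delta$ for every unit vector $\omega$. The three inequalities \eqref{upper} with centers $z_i$ then give
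\[
w(z+r\omega)\leq\alpha r^2-2\alpha\delta r+C,
\]
with $C$ independent of $r$ and $\omega$. For large $r$ this contradicts \eqref{lower}, and the claim is proved.

After a rigid motion, the line is $\{x_1=0\}$. Thus $\partial_1w=2\alpha x_1$, so $w=\alpha x_1^2+g(x_2)$ for some $g\in C^2(\R)$. By \eqref{Aw},
\[
A^u=\diag\big(h,\ h+2w\,(g''-2\alpha)\big),\qquad h=4\alpha g-(g')^2.
\]
Let $x_1$ vary with $x_2$ fixed. The first diagonal entry does not change. Since $f$ is strictly increasing in its second variable, \eqref{eq} shows that the second entry does not change either. But $w$ does change, so $g''\equiv2\alpha$.

Therefore $w=\alpha|x-x_0|^2+\beta$ for some $x_0$, with $\beta=w(x_0)>0$, and $A^u=4\alpha\beta I$. This is \eqref{bubble} with $a=1/\alpha$ and $b=8\beta/\alpha$, and $4\alpha\beta=b/(2a^2)$.
\end{proof}

\appendix
\section{A Linearization Lemma}\label{app}

The following fact is standard. In dimension two it has a short direct proof.

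\begin{lemm}\label{lin}
Let $\phi,\tilde\phi\in C^2(\R^2)$ be positive solutions of \eqref{cyl}. Then $D=\tilde\phi-\phi$ satisfies $a^{ij}D_{ij}+b^iD_i+cD=0$, where the coefficients are locally bounded and $(a^{ij})$ is locally uniformly positive definite.
\end{lemm}

\begin{proof}
Let $K\subset\Gamma$ be compact. If $\lambda,\mu\in K$ and $f(\lambda)=f(\mu)$, the mean value theorem on the convex hull of $K$ gives
\begin{equation}\label{ell}
(\mu_1-\lambda_1)+k(\mu_2-\lambda_2)=0\quad\text{for some }k\in[C_K^{-1},C_K],
\end{equation}
where $C_K$ depends only on $K$ and $f$.

At each point, apply this to the eigenvalues $\lambda_1\geq\lambda_2$ of $B[\phi]$ and $\mu_1\geq\mu_2$ of $B[\tilde\phi]$. Locally, these stay in a compact subset of $\Gamma$. Let $M=B[\tilde\phi]-B[\phi]$. By the Rayleigh formula for the largest eigenvalue, $\mu_1-\lambda_1$ lies between the two eigenvalues of $M$. So $\mu_1-\lambda_1=\xi\cdot M\xi$ for some unit vector $\xi$. Taking traces gives $\mu_2-\lambda_2=\eta\cdot M\eta$, where $\eta$ is a unit vector orthogonal to $\xi$. Hence \eqref{ell} becomes
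\[
\tr(QM)=0,\qquad Q=\xi\otimes\xi+k\,\eta\otimes\eta.
\]
On the other hand, by \eqref{B},
\[
M=2\phi\nabla^2D-\big(\nabla(\phi+\tilde\phi)\cdot\nabla D\big)I+D\big(2\nabla^2\tilde\phi+(\phi+\tilde\phi)J\big).
\]
This is the required equation, with $(a^{ij})=2\phi Q$.
\end{proof}

\begin{rema}\label{lip}
Apart from symmetry, the proof of Theorem \ref{main} uses only property \eqref{ell} of $f$ and strict monotonicity. Suppose, as in \cite[Remark 1.6]{LLL1}, that $f(\lambda+\nu)-f(\lambda)$ is comparable to $|\nu|$ when $\nu_1,\nu_2>0$, uniformly on compact subsets of $\Gamma$. Then $f$ is continuous, so the same holds when $\nu_1,\nu_2\geq0$. If $f(\lambda)=f(\mu)$, let $\sigma\in\Gamma$ be the componentwise maximum of $\lambda$ and $\mu$. From $f(\sigma)-f(\lambda)=f(\sigma)-f(\mu)$ we see that the positive and negative parts of $\mu-\lambda$ have comparable lengths, which is \eqref{ell}. So the theorem holds for such $f$ as well.
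\end{rema}

\end{document}
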